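# Dense singularities of the equilibrium free energy in a one-dimensional model of soft rods

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known geometrical transitions of one-dimensional systems are isolated points, with an analytic free energy between them. We show that this picture fails for soft rods of length $2\ell$ pivoted on a chain of spacing $a$. If second neighbors interact then, for almost all couplings, the free energy is infinitely differentiable on no interval of $\kappa=\ell/a>1$. Its singular set is exactly $\{\frac12,\frac1{\sqrt2}\}\cup[1,\infty)$. If only nearest neighbors interact, it is analytic except at $\frac12$, $\frac1{\sqrt2}$ and $1$.

---

One usually expects a free energy to be analytic between its transition points. In one dimension, with interactions of finite range, a simple leading eigenvalue of the transfer matrix rules out transitions in the temperature [1,2]. Saryal, Klamser, Sadhu and Dhar [3] observed that it does not rule out singularities in a geometrical parameter. For soft rods pivoted on a chain, they found by perturbation theory and simulation a singularity at $\kappa=\frac12$ and one at each positive integer. Later work treated two dimensions and other rotors [4–6], and placed the geometrical transitions of rods at $\frac12$, $\frac1{\sqrt2}$ and $1$ times the distances between pivots [4]. Recently, Mizani, Varga, Oettel and Gurin [7] solved a chain of anchored hard spheres with one transition of each Ehrenfest order $n\ge2$, accumulating only at close packing. All of these geometrical transitions are isolated. Dense transitions occur in the devil's staircase [8], but at zero temperature and with interactions of infinite range.

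In this Letter, we prove that the model of Ref. [3] has dense singularities at positive temperature, and we determine its whole singular set for almost all couplings. The singularities come from rigid chains of touching rods. The idea that rigid contact configurations make cluster integrals singular, possibly at a dense set of distances, goes back to Stillinger's study of the pair distribution of hard spheres [9]. The main difficulty is to show that the singularities of different configurations do not cancel.

The rods have their midpoints at the sites of the chain and angles $\theta_i\in(0,\pi)$. Each overlap of two $r$-th neighbors costs an energy $U_r$. We take $U_r=0$ for $r>R$. This is no loss on a bounded range of $\kappa$, since rods with $r>2\kappa$ cannot meet. Let $\mathcal F(\kappa,\beta)$ be the free energy per rod. We call a value of $\kappa$ singular if $\mathcal F$ is not real analytic in $\kappa$ there.

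**Theorem 1.** *Let $R\ge2$. For all $(\beta U_1,\dots,\beta U_R)\in\mathbb R^R$ outside a set of Lebesgue measure zero, $\mathcal F$ is not $C^\infty$ on any open subinterval of $(1,\infty)$, and its singular set is exactly*
$$\{\tfrac12,\tfrac1{\sqrt2}\}\cup[1,\infty).$$

**Theorem 2.** *Let $R=1$. For every $\beta U_1\in(-\infty,+\infty]$, $\mathcal F$ is analytic at all $\kappa\notin\{\frac12,\frac1{\sqrt2},1\}$. For almost every $\beta U_1$, it is not $C^\infty$ in any neighborhood of any of these three points.*

The proofs are in the supplemental material. Here we describe the mechanism.

We begin with nearest neighbors. Between the three special values, a change of the angular variable makes the overlap region independent of $\kappa$. All the dependence on $\kappa$ then sits in an analytic weight, so the leading eigenvalue is analytic. At $\kappa=\frac1{\sqrt2}$, Ref. [3] found a change in the distribution of angles but no clear signature in the free energy. There is one, although it is weak: the term of second order in $e^{-\beta U_1}-1$ has a jump in its fourth derivative.

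We now add second neighbors and take $\kappa>1$. When the tip of one rod touches another, the two angles are related by an explicit map. For rods nearly parallel to the chain, a contact between $r$-th neighbors multiplies the angle by $\kappa/(\kappa-r)$. On a logarithmic scale the two kinds of contact are translations, with ratio
$$\rho(\kappa)=\frac{\log|\kappa/(\kappa-2)|}{\log[\kappa/(\kappa-1)]}.\tag{1}$$
Consider a chain of touching rods that ends on both sides in a pair touching tip to tip. It has one more constraint than it has angles, so it exists only at special values of $\kappa$. If $\rho(\kappa_*)=m/k$, then $k$ contacts of the second kind almost undo $m$ of the first, and such chains exist at values accumulating at $\kappa_*$. Each makes a Mayer coefficient singular, unless another configuration cancels it.

We exclude cancellation by counting. The $k$ second-neighbor contacts can be placed independently along a chain of length of order $n$. This gives of order $n^k$ distinct values of $\kappa$, whereas all competing configurations account for only $O(n^{k-1})$ values. Finally, the free energy is analytic in the couplings. An argument from potential theory uses this to pass from one Mayer coefficient to almost all couplings, however strong.

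The theorems have two limitations. First, the exceptional null set is not explicit, so Theorem 1 does not decide a prescribed choice such as the equal energies simulated in Ref. [3]. Second, it shows that some derivative of $\mathcal F$ fails to exist in every interval, but does not say which. The singularities that we construct in the Mayer coefficients are of high order, and we would not expect a simulation to resolve them.

In summary, for almost all couplings the transitions at integer $\kappa$ belong to a singular set that fills the whole half-line $\kappa\ge1$. There is no interval of analyticity between them, although the correlation length is finite and $\mathcal F$ is analytic in the temperature. By Theorem 2, an interaction beyond nearest neighbors is necessary for this behavior.

---

# Supplemental material

We give the geometry of contacts, the proof of analyticity for nearest neighbors, the reduction to Mayer coefficients, and the analysis of their singularities. "Smooth" means $C^\infty$.

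## I. THE STRUCTURE OF THE OVERLAP REGION

Set $a=1$, $x=\cot\theta$, $\langle x\rangle=\sqrt{1+x^2}$ and $d\mu=d\theta/\pi$. The lines through two $r$-th neighbors with coordinates $x,y$ meet at distances $r\langle x\rangle/|x-y|$ and $r\langle y\rangle/|x-y|$ from the pivots. The indicator of overlap is therefore
$$\chi_r(x,y)=\mathbf 1\Big\{|x-y|\ge\frac r\kappa\max(\langle x\rangle,\langle y\rangle)\Big\}.\tag{S1}$$
Let $K_r$ be the operator with kernel $\chi_r$ with respect to $\mu$, and put $u=K_11$.

Equality in (S1) is a *contact*. It is *short* if $r=1$ and *long* if $r=2$. Up to exchanging $x,y$ and changing both signs, a contact is
$$y=G_r(x):=x-\frac r\kappa\langle x\rangle,\qquad x\ge c_r:=\frac r{\sqrt{4\kappa^2-r^2}} .$$
The endpoint $G_r(c_r)=-c_r$ is the tip-to-tip contact. Write $G=G_1$ and $c=c_1$.

In the rest of this section $\kappa>1$. Then $G$ is an increasing diffeomorphism of $\mathbb R$. Define $Tx=G(x)$ for $x\ge c$ and $Tx=-G^{-1}(-x)$ for $x\le c$. The short contacts are $y=T^{\pm1}x$, and
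$$K_1f(x)=\int_{-\infty}^{Tx}f\,d\mu+\int_{T^{-1}x}^{\infty}f\,d\mu .\tag{S2}$$
The one-sided slopes of $T$ at $c$ are $(1-\frac1{2\kappa^2})^{\pm1}$, so $u'$ has nonzero jumps at $\pm c$.

Every $x$ is uniquely $T^{-\nu}\xi$ with $\xi\in[-c,c)$ and $\nu\in\mathbb Z$. We call $\nu$ the *level* of $x$.

In the variable $v=1/x$, near $x=+\infty$, $G_r$ is the odd analytic map
$$v\mapsto\lambda_rv\big(1+\tfrac12(\lambda_r-1)v^2+\cdots\big),\qquad\lambda_r=\frac{\kappa}{\kappa-r}.$$
By Koenigs' theorem [10], there is an odd function
$$\varphi(v)=v\Big(1-\frac{v^2}{2(\lambda_1+1)}+\cdots\Big),$$
analytic in $(\kappa,v)$, that conjugates $G$ to multiplication by $\lambda_1$. Put $L=\log\lambda_1$ and $A(x)=\mathrm{const}-L^{-1}\log\varphi(1/x)$. The relation $A(Gx)=A(x)-1$ extends $A$ to an increasing analytic function on $\mathbb R$. We normalize it by $A(c)=0$ and call $A(|x|)$ the *depth* of $x$.

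For $\kappa\neq2$, the two expansions give
$$\log\frac{|\varphi(1/G_2(x))|}{\varphi(1/x)}=\log|\lambda_2|+\frac{(\lambda_2-1)(\lambda_1-\lambda_2)}{2(\lambda_1+1)}\,v^2+O(v^4).$$
So a long contact joins a point of large depth $d$ to a point of depth
$$d-\rho+\eta(d),\qquad \eta(d)=\gamma\, e^{-2Ld}\big(1+O(e^{-2Ld})\big),\qquad\gamma(\kappa)\ne0 .\tag{S3}$$
Here $\eta$ is analytic in $\kappa$ and $e^{-2Ld}$. We call the larger depth $d$ the depth of the contact.

On compact sets of $\kappa>1$ that avoid $2$, both $|\nu|$ and the depth equal $L^{-1}\log\langle x\rangle+O(1)$. Hence any contact changes $|\nu|$ by $O(1)$.

## II. ANALYTICITY FOR NEAREST-NEIGHBOR INTERACTIONS

Let $R=1$. For $\kappa<\frac12$ we have $\mathcal F=0$. Near any other $\kappa\notin\{\frac12,\frac1{\sqrt2},1\}$, we parametrize the $x$-axis by a fixed countable union $Y$ of intervals, so that $\chi_1$ does not depend on $\kappa$.

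*The range $\kappa>1$.* Parametrize $[-c,c]$ linearly and carry this parametrization to all levels by the powers of $T$. This preserves order and turns $T$ into a fixed shift, so (S2) shows that $\chi_1$ is fixed.

For $\frac12<\kappa<1$, put $t=1/\kappa$ and $H=-G$. An overlap requires opposite signs, with moduli $X'\le X$ satisfying $X\ge c$ and $X'\ge H(X)$. It suffices to give an increasing parametrization of $(0,\infty)$ in which $c$ and $H|_{[c,\infty)}$ are fixed.

*The range $\frac12<\kappa<\frac1{\sqrt2}$.* Here $H$ is an increasing diffeomorphism of $[c,\infty)$. It attracts every point to $c$, with multiplier $\frac{t^2}{2}-1\in(0,1)$. Parametrize $[0,c]$ and one fundamental interval $[H(X_1),X_1]$ linearly, and carry the latter by all powers of $H$.

*The range $\frac1{\sqrt2}<\kappa<1$.* Here $H$ has its minimum at $X_0=(t^2-1)^{-1/2}>c$. The analytic involution $\iota(X)=2H(X)/(t^2-1)-X$ satisfies $H\circ\iota=H$. Parametrize $[0,H(X_0)]$ and $[c,X_0]$ linearly. Carry the latter to $[H(X_0),c]$ by $H$ and to $[X_0,\iota(c)]$ by $\iota$. Then carry $[c,\iota(c)]$ to the rest of the half-line by iterating the increasing branch of $H^{-1}$.

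In each case the density of $\mu$ on each piece of $Y$ is analytic in $\kappa$. All but finitely many pieces are obtained by iterating an analytic map near an attracting fixed point, namely $\theta=0,\pi$ or $x=\pm c$. The contraction is uniform for $\kappa$ in a small complex disc, so the densities decay geometrically there. The density is thus analytic in $\kappa$ with values in $L^1(Y)$, and the transfer matrix is an analytic family of operators on $L^\infty(Y)$.

Its nonzero spectrum is that of the original Hilbert–Schmidt operator. That operator is nonnegative and irreducible, even for hard rods, because rods with nearly equal angles do not overlap. By Jentzsch's theorem [2] its leading eigenvalue is simple, and so it is analytic in $\kappa$ [11]. This proves the first part of Theorem 2.

## III. FROM THE MAYER COEFFICIENTS TO THE FREE ENERGY

Put $z_r=e^{-\beta U_r}-1$ and
$$P(\kappa,z)=-\beta\mathcal F=\lim_{N\to\infty}\frac1N\log\int\prod_{i<j}\big(1+z_{j-i}\,\chi_{j-i}(x_i,x_j)\big)\,d\mu^N .$$
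Group the rods in blocks of $R$. The transfer matrix is then polynomial in $z$ and continuous in $\kappa$ in Hilbert–Schmidt norm. Its kernel is strictly positive for $z\in(-1,\infty)^R$.

Take a compact interval of $\kappa$ and a compact box in $(-1,\infty)^R$ containing $0$. By Jentzsch's theorem, perturbation theory and compactness, $P$ extends to a bounded function, holomorphic in $z$, on a connected complex neighborhood $\Omega$ of the box that does not depend on $\kappa$. The limit is uniform there.

Let $p_{n,k}(\kappa)$ be the Taylor coefficient of $z_1^nz_2^k$. For a finite graph $\Gamma$ on $\mathbb Z$ with short and long edges, let $W_\Gamma(\kappa)$ be the integral of the product of its factors $\chi_r$. Expanding the logarithm gives
$$p_{n,k}=\sum_\Gamma W_\Gamma+(\text{a polynomial in the }W_{\Gamma'}).\tag{S4}$$
The sum runs over connected graphs with exactly $n$ short and $k$ long edges, up to translation. The $\Gamma'$ are connected, with at most $n$ short edges, at most $k$ long edges, and fewer than $n+k$ edges in all.

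The next lemma is a variant of the Hartogs–Terada argument for separately holomorphic functions [12].

**Lemma 1.** *If some $p_{n,k}$ is not smooth on an open interval $J$, then $P(\cdot,z)$ is not smooth on $J$ for almost every real $z$.*

*Proof.* Choose $\zeta\in C_c^\infty(J)$ such that $\zeta p_{n,k}$ is not smooth. Its Fourier transform then has modulus at least $\omega_j^{-M}$, for some $M$ and some sequence $\omega_j\to\infty$. For a large constant $C$, the functions
$$\psi_j(z)=\frac1{\log\omega_j}\log\Big|\frac1C\int\zeta(\kappa)P(\kappa,z)e^{-i\omega_j\kappa}d\kappa\Big|$$
are plurisubharmonic and nonpositive on $\Omega$. By Cauchy's inequality they do not tend to $-\infty$ uniformly near $0$. Hence a subsequence converges in $L^1_{\rm loc}$ to a plurisubharmonic $\psi\not\equiv-\infty$ [13]. Its upper limit equals $\psi$ outside a pluripolar set [14].

If $P(\cdot,z)$ is smooth on $J$, then $\psi_j(z)\to-\infty$. Such $z$ therefore lie in a pluripolar set, and a pluripolar set meets $\mathbb R^R$ in a null set. Countably many boxes cover $(-1,\infty)^R$. ∎

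## IV. ANALYSIS OF THE SINGULARITIES

### A. Singularities at $\kappa=\frac12$, $\frac1{\sqrt2}$ and $1$

Let $\frac12<\kappa<1$, and let $\alpha,\alpha'$ be the acute angles that two neighbors make with the chain. For each of the two choices of opposite signs, the overlap region is $\{\alpha'\le\alpha\le g(\alpha'),\ \alpha'\le\alpha_c\}$ together with its mirror image in the diagonal. Here
$$g(\alpha)=\arctan\frac{\kappa\sin\alpha}{1-\kappa\cos\alpha},\qquad\alpha_c=\arccos\frac1{2\kappa},\qquad g(\alpha_c)=\alpha_c .$$
Thus $p_{1,0}=4\pi^{-2}\int_0^{\alpha_c}(g(\alpha)-\alpha)\,d\alpha$, and differentiation gives
$$p_{1,0}'(\kappa)=\frac4{\pi^2\kappa}\log\frac\kappa{1-\kappa}.\tag{S5}$$
Since $p_{1,0}=0$ for $\kappa<\frac12$, this recovers the singularities at $\frac12$ and $1$ found in Ref. [3].

The coefficient $p_{1,0}$ is analytic at $\frac1{\sqrt2}$, so we turn to $p_{2,0}=\int u^2d\mu-\frac32p_{1,0}^2$. For $\kappa<\frac1{\sqrt2}$ we have $\pi u=g-g^{-1}$ on $[0,\alpha_c]$, and $u=0$ beyond. Hence
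$$\frac{\pi^3}2\int u^2d\mu=S(\kappa):=\int_0^{\alpha_c}\big[g(g(\alpha))-\alpha\big]^2g'(\alpha)\,d\alpha .$$
The function $S$ is analytic across $\frac1{\sqrt2}$.

Now let $\kappa=\frac1{\sqrt2}+\varepsilon$ with $\varepsilon>0$ small. Then $g$ has a maximum $\alpha_m$ at $\alpha_0=\arccos\kappa<\alpha_c$. Each $\alpha\in(\alpha_c,\alpha_m)$ has two preimages $\alpha_-<\alpha_+$, and there $\pi u=\alpha_+-\alpha_-$. Changing variables in $S$ on each monotone branch gives
$$\frac{\pi^3}2\int u^2d\mu-S=-2\int_{\alpha_c}^{\alpha_m}(\alpha_+-\alpha_-)\big(g(\alpha)-\alpha_+\big)\,d\alpha .$$
To leading order, $\Delta=\alpha_c-\alpha_0=2\sqrt2\,\varepsilon$ and $g''(\alpha_0)=-1$. So $\alpha_\pm=\alpha_0\pm s$, $\alpha=\alpha_m-s^2/2$ and $g(\alpha)=\alpha_c$, to the same order. The right side is then $-4\int_0^\Delta s^2(\Delta-s)\,ds=-\Delta^4/3$. Therefore
$$p_{2,0}=\text{analytic}-\frac{128}{3\pi^3}\,\varepsilon_+^4\,\big(1+O(\varepsilon)\big).\tag{S6}$$
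Lemma 1, applied to shrinking neighborhoods of the three points, completes the proof of Theorem 2.

### B. Propagation of singularities for $\kappa>1$

Fix $\kappa_0>1$ and work with $\kappa$ near $\kappa_0$. A *break* is an angle $b(\kappa)$ that depends analytically on $\kappa$. Two breaks *collide* if they agree at $\kappa_0$ without being identical.

A function $f(\kappa,\theta)$ is *tame* if there are finitely many breaks, distinct at $\kappa_0$ and including the constants $0$ and $\pi$, with two properties:

- $f$ is smooth off their graphs;
- each $f(\kappa,b(\kappa)\pm e^{-\tau})$ is bounded for large $\tau$, as is each of its derivatives in $(\kappa,\tau)$.

From now on $0$ and $\pi$ are not counted among the breaks. We use four rules.

(a) A tame function is a sum of tame functions with at most one break each. This follows by using smooth cutoffs.

(b) A product of tame functions is tame if their breaks do not collide.

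(c) The primitive of a tame function is tame with the same breaks, and the total integral is smooth in $\kappa$. This holds because $|d\theta|=e^{-\tau}d\tau$ near a break.

(d) Let $w$ be semialgebraic in $(\kappa,x)$, and analytic with nonzero derivative on an interval $J$ with semialgebraic ends. Exclude finitely many $\kappa_0$, depending on $w$. If $\Phi$ is tame and no break of $\Phi$ collides with an end of $w(J)$, then $\mathbf 1_J\,\Phi\circ w$ is tame. Its breaks are the ends of $J$ and the preimages of the breaks of $\Phi$ inside $w(J)$.

To prove (d), use Puiseux's theorem with a parameter [15]. Except for finitely many $\kappa_0$, at each end $b$ of $J$ we have, in the angular variable,
$$w(b\pm\epsilon)=\tilde b(\kappa)+\epsilon^{\sigma}V(\kappa,\epsilon^{1/l}).$$
Here $\sigma>0$, $l$ is an integer, $V$ is analytic, and $V(\kappa_0,0)\neq0$. This replaces $\tau$ by $\sigma\tau-\log|V|$, whose derivatives are bounded.

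Let $\Gamma$ be connected. Cover each long edge by the closed interval between its ends, and call the components of the union *clusters*. Outside the clusters $\Gamma$ consists of paths of short edges. Hence
$$W_\Gamma=\int K_1^{n_j}B_j\cdots K_1^{n_1}B_1K_1^{n_0}1\;d\mu ,\tag{S7}$$
where the kernel of $B_i$ is obtained by integrating over the interior sites of the $i$-th cluster.

Only finitely many $B_i$ occur in graphs with at most $k$ long edges. A cluster with one long edge is called *simple*. Its kernel is $\chi_2(x,y)$ multiplied by $1$, $u(x)$, $u(y)$ or the kernel of $K_1^2$.

**Lemma 2.** *Outside a finite set of exceptional $\kappa_0$, each cluster operator is a finite sum of terms*
$$f\mapsto q(x)\int\tilde qf\,d\mu\qquad\text{or}\qquad f\mapsto q(x)\,\mathbf 1_J(x)\int_{-\infty}^{w(x)}\tilde qf\,d\mu .\tag{S8}$$
*Here $q,\tilde q$ are tame with semialgebraic breaks, and $w$ is as in (d) and is a composition of contacts. For a simple cluster, $w$ is a single long contact or one of $T^{0},T^{\pm2}$.*

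*Proof.* We use Fourier–Motzkin elimination. Each $\chi_r$ is a finite signed sum of terms $\mathbf 1_J(x)$ and $\mathbf 1_J(x)\mathbf 1\{y<w(x)\}$, with $w$ a monotone branch of the contact relation.

Consider a product of tame one-variable factors and of indicators of inequalities $x_i\lessgtr w(x_j)$, where each $w$ is a composition of contacts. To integrate over one variable, solve for it in every inequality that links it to another variable. Then split according to which lower bound is largest and which upper bound is smallest. The new conditions are inequalities of the same kind, or conditions on one variable. The integral is the difference of a primitive evaluated at the two bounds.

By (b)–(d), the result is a finite sum of products of the same kind. Only finitely many $\kappa_0$ must be excluded, because the finitely many breaks are semialgebraic in $\kappa$. Integrating over the argument of $f$ last gives (S8).

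For simple clusters, (S2) shows that the kernel of $K_1^2$ changes its formula only along $y=x$, $y=T^{\pm2}x$, and lines on which $x$ or $y$ is constant. ∎

By subdividing $J$, we arrange that $q$ has no break inside $J$ and $\tilde q$ has none inside $w(J)$. The *output marks* of a term are the breaks of $q$ and the finite ends of $J$. Its *input marks* are the breaks of $\tilde q$ and the finite ends of $w(J)$. By (S2), $K_1$ is also a sum of such terms, with $w=T^{\pm1}$ and marks $\pm c$.

Expand (S7) into these terms. A *path* is a break that starts at an output mark of one term. It is carried by $w^{-1}$ through the following terms for as long as it lies inside $w(J)$. A *resonance* is a path that collides with an input mark of the next term.

Apply rules (a)–(d) term by term. By (a) we follow one break at a time, so two paths never have to be compared. We obtain the following.

**Lemma 3.** *If $\kappa_0$ is not exceptional and there is no resonance, then $W_\Gamma$ is smooth near $\kappa_0$. The same holds for the contribution of any tame function inserted at an intermediate stage of (S7), if neither its breaks nor the later output marks start a resonance.*

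### C. Counting the resonances

Fix an open interval in $(1,\infty)$. The function $\rho$ is analytic and nonconstant on both $(1,2)$ and $(2,\infty)$. So we can choose $\kappa_*\neq2$ in the interval, not exceptional for the four simple clusters, such that
$$\rho'(\kappa_*)\neq0,\qquad\rho(\kappa_*)=m/k\ \text{ in lowest terms},\qquad k\ge3\text{ odd}.$$
Let $I$ be a small compact interval centered at $\kappa_*$. We take it so small that $\rho'\ne0$ on it, and that no point of it other than $\kappa_*$ is exceptional for a cluster with at most $k$ long edges. The marks of simple clusters are then bounded on $I$. All other marks are semialgebraic, and so are bounded by a power of $1/|\kappa-\kappa_*|$. Let $D$ be a large constant, chosen after $I$.

A *chain* is a sequence $x_1,\dots,x_M$ with $x_1,x_M\in\{\pm c\}$, in which successive terms are in contact and exactly $k$ of the contacts are long. Its *size* is the number of short contacts plus two. It is *separated* if the depths of its long contacts are at least $D$ and differ pairwise by at least $D$.

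Call a resonance *regular* if $\Gamma$ has $k$ simple clusters, the path crosses each by a long contact, and the resulting chain is separated. Such a path starts and ends at marks of $K_1$. Its size is therefore at most the number of short edges of $\Gamma$ outside the clusters.

**Lemma 4.** *Put $C_0=2\max_IL$. Let $\Sigma_n$ be the set of $\kappa_0\in I$ with $|\kappa_0-\kappa_*|\ge e^{-C_0n}$ at which some connected graph with at most $n$ short and at most $k$ long edges has a resonance that is not regular. Then $|\Sigma_n|=O(n^{k-1})$.*

*Proof.* Record the two marks of the resonance and the maps $w_1,\dots,w_j$ by which it crosses clusters, omitting those that are powers of $T$. There are $O(1)$ such lists. Record also the levels of the two marks, and the levels of the path on entering and leaving each recorded cluster.

All these levels are $O(n)$. Each entry level leaves $O(1)$ choices for the exit level, because a contact changes $|\nu|$ by $O(1)$. We count the records in three cases.

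- If $\Gamma$ has at most $k-1$ clusters, each gives at most one free level, either by being crossed or by supplying a mark. The marks of $K_1$ have bounded level.
- If $\Gamma$ has $k$ clusters, they are all simple and all marks have bounded level. If $j\le k-1$, there are again at most $k-1$ free levels.
- If $j=k$, the chain is not separated. Then one level is bounded, or two levels have moduli within $O(1)$ of each other.

So there are $O(n^{k-1})$ records.

It remains to bound the number of $\kappa_0$ for one record. For real $\nu\ge0$ and $|\xi|\le c$, put $X(\nu,\xi)=A^{-1}(A(\xi)+\nu)$, and put $X(-\nu,\xi)=-X(\nu,-\xi)$. For integer $\nu$ this is $T^{-\nu}\xi$. A record with marks $b,b'$ gives the system
$$b=X(\nu_0,\xi_0),\qquad w_i^{-1}\big(X(\nu_i,\xi_{i-1})\big)=X(\nu_i',\xi_i)\quad(1\le i\le j),\qquad X(\nu_{j+1},\xi_j)=b'.$$
The value $\kappa_0$ is an isolated point of the set of $\kappa\in I$ for which this system is solvable. Indeed, solvability forces the path to agree with $b'$, and these two analytic functions are not identical.

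The function $A$ is built from restricted analytic functions, logarithms and semialgebraic maps. So, with the levels as real parameters, these sets form finitely many families definable in $\mathbb R_{\rm an,exp}$. This structure is o-minimal [16], and in an o-minimal structure the members of a definable family have a uniformly bounded number of connected components. Each record thus gives $O(1)$ values. ∎

### D. The separated chains

A *turn* of a chain is a run of short contacts, between two successive long contacts, whose ends have opposite signs.

**Lemma 5.** *For $I$ small and $D$ large, every separated chain at $\kappa\in I$ satisfies*
$$e^{-2Ld_{\min}}\le C|\kappa-\kappa_*|,\tag{S9}$$
*where $d_{\min}$ is the least depth of its long contacts. If the chain has no turn then, after a possible reversal, every long contact lowers the depth, and the depths of these contacts satisfy*
$$d_i=s_i-(i-1)\rho+\sum_{l<i}\eta(d_l),\qquad k\rho-m=\sum_{i=1}^k\eta(d_i)\tag{S10}$$
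*for some integers $s_1,\dots,s_k$.*

*Proof.* Follow the depth modulo $1$. The orbit of $c$ under $T$ is $\{\pm G^{-j}c:j\ge0\}$. So the first long contact starts, and the last one ends, at an integer depth.

A long contact adds $\pm(\rho-\eta(d_i))$. A run that is not a turn changes nothing. A turn acts by the circle map $A(\xi)\mapsto A(-\xi)$, $|\xi|\le c$, which is uniformly bi-Lipschitz and is Lipschitz in $\kappa$. The composition of all these maps takes $0$ to $0$.

Let $h(\kappa)\in\mathbb R/\mathbb Z$ be the image of $0$ when every $\eta(d_i)$ is replaced by zero. Restore the $\eta(d_i)$ one at a time. By (S3) and separation, the largest one dominates when $D$ is large. So the distance from $h(\kappa)$ to $0$ lies between two positive multiples of $e^{-2Ld_{\min}}$, with constants independent of $D$.

There are finitely many possible functions $h$. Take $I$ so small that those with $h(\kappa_*)\ne0$ stay away from $0$ on $I$. For large $D$ these cannot occur. The others are $O(|\kappa-\kappa_*|)$, which gives (S9).

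Without turns, $h(\kappa_*)=jm/k$ with $j$ odd and $|j|\le k$. This forces $j=\pm k$, and (S10) follows. ∎

Let $Q$ be large. Call an integer vector $s$ *admissible* if
$$Q\le s_1,\qquad s_{i+1}-s_i\ge D+m+1,\qquad s_k\le\tfrac43Q .$$
The number of admissible vectors is at least a positive constant times $Q^k$.

For admissible $s$, define $d_i(\kappa)$ by the first equation of (S10), and set $E_s=k\rho-m-\sum_i\eta(d_i)$. The sum and its $\kappa$-derivative tend to zero uniformly as $Q\to\infty$. So $E_s$ has a unique zero $\kappa_s\in I$, and this zero is simple. By (S3),
$$|\kappa_s-\kappa_*|\asymp e^{-2Ls_1},\qquad L=L(\kappa_s).\tag{S11}$$

At $\kappa_s$ there is a separated chain $\mathcal C_s$, built as follows. Start at $c$, raise the depth by $s_1$ short contacts, and lower it by a long contact. Raise it by $s_2-s_1$ short contacts, lower it by a long one, and so on. After the $k$-th long contact the depth is $s_k-m$, and $s_k-m$ short contacts lead to $\pm c$. The size is
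$$n_s=2s_k-m+2\le3Q .$$

**Lemma 6.** *For large $Q$, the values $\kappa_s$ are distinct. Up to reversal and an overall sign, $\mathcal C_s$ is the only separated chain at $\kappa_s$ of size at most $n_s$.*

*Proof.* Take any separated chain at $\kappa_s$ of size at most $3Q$. By (S9) and (S11), all its long contacts have depth at least $Q-O(1)$. Its first and last runs then each contain at least $Q-O(1)$ short contacts. A turn would contain at least $2Q-O(1)$ more, which is too many. So there is no turn, and after a possible reversal (S10) holds with some integers $s_i'$.

Put $e_i=s_i-(i-1)m/k$, and define $e_i'$ in the same way from $s'_i$. These differ from the true depths by $O(e^{-2LQ})$. The two chains have the same $k\rho-m$, so (S3) gives
$$\sum_ie^{-2Le_i}-\sum_ie^{-2Le_i'}=O(e^{-4LQ}).\tag{S12}$$
Each of the two lists lies in $\frac1k\mathbb Z$ and has gaps of at least $D-1$.

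Suppose that the lists differ as sets, and let $e_0$ be the least element of their symmetric difference. Since both have $k$ elements, $e_0\le\frac43Q$. The left side of (S12) then has modulus at least
$$e^{-2Le_0}\Big(1-\frac{e^{-2L/k}}{1-e^{-2L(D-1)}}\Big)\ge \mathrm{const}\cdot e^{-8LQ/3},$$
where the constant is positive for large $D$. This contradicts (S12) for large $Q$.

So the sets agree. Because $m$ and $k$ are coprime, the residue of an element modulo $1$ determines its index. Hence $s'=s$. Applied to the chains $\mathcal C_{s'}$, this shows that the $\kappa_s$ are distinct.

Finally, the runs of $\mathcal C_s$ are the shortest that join the required depths. Any chain with these depths and of size at most $n_s$ is therefore $\pm\mathcal C_s$. ∎

### E. Singularities in every interval of $\kappa>1$

There are of order $Q^k$ values $\kappa_s$, whereas $|\Sigma_{3Q}|=O(Q^{k-1})$. For large $Q$ we can therefore fix $s$ with $\kappa_0=\kappa_s\notin\Sigma_{3Q}$. By (S11), $|\kappa_0-\kappa_*|\ge e^{-3C_0Q}$. Put $n=n_s$.

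Every resonance at $\kappa_0$ of a graph in (S4) is then regular. By Lemma 6 its chain has size $n$ and is $\pm\mathcal C_s$ or its reverse. So the graph has $n$ short edges, all outside the clusters, and its clusters are $k$ bare long edges.

Only two graphs qualify. One is the path $\Gamma_s$ whose edges follow $\mathcal C_s$, with one extra short edge at each end. The other is its mirror image, which is different because $s_k-m>s_1$. By Lemma 3,
$$p_{n,k}=2W_{\Gamma_s}+\text{a function smooth near }\kappa_0 .\tag{S13}$$

The only resonances of $\Gamma_s$ are $\mathcal C_s$ and $-\mathcal C_s$. They contribute equally, by the symmetry $x\mapsto-x$. Let $x_1(\kappa),\dots,x_M(\kappa)$ be the path along $\mathcal C_s$, where $M=n+k-1$.

Near $x_1=c$, the function $u=K_11$ is a smooth function plus
$$f_1=a_1(\kappa,x)\,(x-x_1)_+ ,$$
where $a_1$ is smooth, localized near $x_1$, and nonzero at $x_1$. Suppose that $f_i=a_i(\kappa,x)(x-x_i)_+^{\,i}$ has the same form. The next operator integrates $f_i$ up to a contact curve, which is analytic with finite nonzero slope at $(x_{i+1},x_i)$. Near $x_{i+1}$ the result is a smooth function plus
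$$f_{i+1}=a_{i+1}(\kappa,x)\,(x-x_{i+1})_+^{\,i+1},$$
with $a_{i+1}$ nonzero at $x_{i+1}$. At each step the remainder is tame and starts no resonance, so by Lemma 3 it contributes a smooth function.

The last operator is $K_1$, and it leaves $\int uf_M\,d\mu$. After a reflection if necessary, $x_M(\kappa_0)=c$. Near $c$, $u$ is a smooth function plus a nonvanishing smooth multiple of $(c-x)_+$. Hence, up to a smooth function, this integral is
$$\int\tilde a(\kappa,x)\,(x-x_M)_+^M\,(c-x)_+\,dx=\frac{\tilde a(\kappa_0,c)+o(1)}{(M+1)(M+2)}\,\big(c-x_M\big)_+^{M+2},$$
with $\tilde a(\kappa_0,c)\neq0$.

By construction $A(x_M(\kappa))=-E_s(\kappa)$, so $c-x_M$ has a simple zero at $\kappa_0$. By (S13), the derivative of $p_{n,k}$ of order $n+k+1$ jumps at $\kappa_0$.

Thus every open interval in $(1,\infty)$ contains a point at which some Mayer coefficient is not smooth. Apply Lemma 1 to the countably many intervals with rational ends. For almost all couplings, $\mathcal F$ is smooth on no open subinterval of $(1,\infty)$. The singular set is closed, so it contains $[1,\infty)$. For $\kappa<1$ only $U_1$ enters, and Theorem 2 gives exactly the singular points $\frac12$ and $\frac1{\sqrt2}$. This proves Theorem 1. ∎
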